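\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uT}{\underline{T}}

\begin{document}

\title[A short proof of Roblot's formula]
{A short proof of Roblot's formula for $p$-adic $L$-functions of totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We deduce Roblot's explicit formulas for the $p$-adic $L$-functions of totally real number fields from a single summation by parts in the defining Dirichlet series. The argument also shows that much shorter sums suffice for the values and for the Iwasawa power series.
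\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of the explicit formula on which Roblot \cite{roblot} bases the computation of $p$-adic $L$-functions of totally real fields. These functions interpolate values of Hecke $L$-functions at negative integers. They are due to Kubota-Leopoldt \cite{kl} over $\Q$, and to Barsky \cite{barsky}, Cassou-Nogu\`es \cite{cn} and Deligne-Ribet \cite{dr} in general. Following Shintani \cite{shintani} and Cassou-Nogu\`es, one writes an $L$-function in terms of twisted zeta functions of cones. The values of such a zeta function at negative integers are recorded by a power series $F(T)$, and the main theorem of \cite[\S4.1]{roblot} expresses $F(T)$ modulo $T^N$ as a finite sum over points of the cone.

Roblot reaches this formula in three stages. The zeta values are encoded in a generating series $G$ in several variables, by means of a multiple Mellin transform and a lemma of Colmez \cite{colmez}. An operator $\Omega$ is constructed and shown to carry $G$ to $F$. Lastly, $G$ is expanded and $\Omega$ is applied to the result. His formulas for $p$-adic values and Iwasawa power series then require measures, Mahler expansions and a theorem of Amice \cite{amice}. Generating series and measures also underlie the treatments of Katz \cite{katz}, Bannai-Hagihara-Yamada-Yamamoto \cite{bhyy} and Zhao \cite{zhao}; the last of these gives other explicit sums, of length exponential in the precision. Lauder-Vonk \cite{lv} compute the same functions with modular forms.

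Our tool is Euler's transformation of series. Sondow \cite{sondow} used it to continue and evaluate the Riemann zeta function, and Guillera-Sondow \cite{gs} treated the Lerch function. The expression of cone zeta values by finite differences, and its use for $p$-adic interpolation, go back to Cassou-Nogu\`es \cite{cn}; see \cite{crisenoy} for closed formulas attached to more general polynomials. The closest analytic argument we know is that of de Crisenoy-Essouabri \cite{ce}. They continue a larger class of series by translating the summation index, without integral representations, but need several nested inductions and obtain recurrence relations for the values.

The proof goes as follows. The algebra in Roblot's expansion of $G$ is a truncated geometric series, which we read as an identity between difference operators (Section~\ref{sec:euler}). Applied directly to the Dirichlet series, it produces Roblot's finite sum plus a remainder made of differences of high order. This remainder converges in a large half-plane and vanishes \emph{term by term} at the relevant negative integers (Proposition~\ref{prop:values}). The explicit formula follows by comparing degrees (Theorem~\ref{th:main}). The same differences are $p$-adically small, which gives the formulas for the values (Theorem~\ref{th:values}) and for the Iwasawa power series (Theorem~\ref{th:iwasawa}), uniformly in $p$. Neither $G$, $\Omega$, Mellin transforms, measures nor Amice's theorem enter these proofs. In Subsection~\ref{subsec:omega} we check, in a few lines, that our $F$ is Roblot's $\Omega(G)$, so that his theorem is obtained exactly as he states it.

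The sums we obtain are shorter than his: a value modulo $p^M$ on a cone with $g$ generators, in a field of degree $d$, needs $M^g$ terms instead of $((pM+1)d+1)^g$. We do not reduce the number of cones, however, so the dependence of the method on the conductor is not improved.

\smallskip

\noindent\textbf{Note.} No result of \cite{roblot} is assumed. We keep most of its notation, and our references to its sections follow the arXiv version. The cone decomposition theorem is quoted only in Subsection~\ref{subsec:L}, where the cones are put together.

\section{Euler's transformation}\label{sec:euler}

Let $\N := \{0,1,2,\dots\}$. Fix complex numbers $z_1,\dots,z_g$ of absolute value $1$, all different from $1$, and put $a_i := z_i/(1-z_i)$. On functions defined on $\N^g$, let $S_i$ be the operator that increases the $i$-th variable by $1$, and let $\nabla_i := S_i-1$. For $m\in\N^g$ we use the multi-index notations $z^m$, $a^m$, $\nabla^m$ and $|m| := m_1+\dots+m_g$.

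For $K\in\N$ consider the following polynomials in $S_1,\dots,S_g$:
\begin{gather*}
D := \prod_{i=1}^g (1-z_iS_i), \qquad
W_K := \prod_{i=1}^g \biggl(\frac{1}{1-z_i}\sum_{r=0}^K (a_i\nabla_i)^r\biggr),\\
R_K := 1-\prod_{i=1}^g\bigl(1-(a_i\nabla_i)^{K+1}\bigr).
\end{gather*}
Since $1-z_iS_i=(1-z_i)(1-a_i\nabla_i)$, summing the geometric series gives
\begin{equation}\label{eq:key}
1 = DW_K+R_K .
\end{equation}
Observe that $R_K$ is a linear combination of operators $\nabla^m$ with $|m|>K$.

For a function $f$ on $\N^g$, with values in a vector space over a field containing the $z_i$, set
\begin{equation}\label{eq:sigma}
\Sigma_K(f) := (W_Kf)(0)=\frac{1}{\prod_i(1-z_i)}\sum_{m\in\{0,\dots,K\}^g} a^m\,(\nabla^m f)(0).
\end{equation}
Roblot's weights are the rational functions
\[
B_{k,K}(x) := (-1)^k\sum_{r=k}^K\binom{r}{k}\Bigl(\frac{x}{x-1}\Bigr)^{r}\qquad(0\le k\le K).
\]

\begin{lemma}\label{lem:euler}
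\textup{(a)} For every $f$ we have
\[
\Sigma_K(f)=\frac{1}{\prod_i(1-z_i)}\sum_{n\in\{0,\dots,K\}^g} f(n)\prod_{i=1}^g B_{n_i,K}(z_i).
\]
\textup{(b)} If $f$ is a polynomial and $K\ge\deg f$, then $R_Kf=0$ and $\Sigma_K(f)$ does not depend on $K$.

\noindent\textup{(c)} If $f:\N^g\to\C$ is absolutely summable, then
\[
\sum_{n\in\N^g}z^nf(n)=\Sigma_K(f)+\sum_{n\in\N^g}z^n(R_Kf)(n).
\]
\end{lemma}

\begin{proof}
We have $a_i\nabla_i=\frac{z_i}{z_i-1}(1-S_i)$, so the coefficient of $S_i^k$ in $\sum_{r\le K}(a_i\nabla_i)^r$ is $B_{k,K}(z_i)$. This is (a). Part (b) holds because $\nabla^mf=0$ for $|m|>\deg f$. For (c), apply \eqref{eq:key} to $f$, multiply by $z^n$ and sum over $n$. The sum $\sum_n z^n(DW_Kf)(n)$ telescopes in each variable to $(W_Kf)(0)$.
\end{proof}

\section{Values of zeta functions at negative integers}

Let $E$ be a totally real field of degree $d$, with ring of integers $\Z_E$, norm $\Nm$ and real embeddings $\alpha\mapsto\alpha^{(j)}$, $1\le j\le d$. Let $\mathfrak c$ be a prime ideal whose norm $c$ is a prime number, and let $\xi$ be a non-trivial character of the additive group $\Z_E/\mathfrak c$.

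\subsection{Cone zeta functions}

Let $\beta,\lambda_1,\dots,\lambda_g$ be totally positive elements of $\Z_E$, where $1\le g\le d$ and the $\lambda_i$ are linearly independent. Write $n\cdot\lambda := n_1\lambda_1+\dots+n_g\lambda_g$. The \emph{cone} $C=C(\beta;\lambda_1,\dots,\lambda_g)$ is the set of all $\beta+n\cdot\lambda$ with $n\in\N^g$. We assume that $C$ is \emph{$\mathfrak c$-admissible}, meaning that no $\lambda_i$ lies in $\mathfrak c$. Then $z_i := \xi(\lambda_i)$ is a primitive $c$-th root of unity, and Section~\ref{sec:euler} applies. Put
\[
P(x) := \prod_{j=1}^d\alpha_j(x),\qquad \alpha_j(x) := \beta^{(j)}+x_1\lambda_1^{(j)}+\dots+x_g\lambda_g^{(j)} .
\]
Thus $P$ is a polynomial of degree $d$ with $P(n)=\Nm(\beta+n\cdot\lambda)$. By total positivity, each $\alpha_j(x)$ lies between two positive constant multiples of $1+|x|$ on $\mathbb{R}_{\ge0}^g$. In particular, the series
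\[
Z(C,\xi;s) := \sum_{\alpha\in C}\xi(\alpha)\Nm(\alpha)^{-s}=\xi(\beta)\sum_{n\in\N^g}z^nP(n)^{-s}
\]
converges absolutely for $\Re(s)>1$.

\begin{proposition}\label{prop:values}
The function $Z(C,\xi;s)$ extends to an entire function, and
\[
Z(C,\xi;-k)=\xi(\beta)\,\Sigma_K(P^k)\qquad\text{for all $k\in\N$ and $K\ge dk$.}
\]
\end{proposition}

\begin{proof}
For $\Re(s)>1$ and any $K$, Lemma~\ref{lem:euler}(c) gives
\begin{equation}\label{eq:remainder}
\xi(\beta)^{-1}Z(C,\xi;s)=\Sigma_K(P^{-s})+\sum_{n\in\N^g}z^n(R_KP^{-s})(n).
\end{equation}
Each term on the right is entire in $s$. The partial derivative $\partial^mP^{-s}$ is a linear combination of the functions $P^{-s}/(\alpha_{j_1}\cdots\alpha_{j_{|m|}})$, with coefficients that are polynomials in $s$. By the fundamental theorem of calculus, $(\nabla^mP^{-s})(n)$ is an average of this derivative over the box $\prod_i[n_i,n_i+m_i]$. Since $R_K$ involves only finitely many $\nabla^m$, all with $|m|>K$, we get
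\[
(R_KP^{-s})(n)=O\bigl((1+|n|)^{-d\Re(s)-K-1}\bigr),
\]
uniformly for $s$ in a compact set. Hence \eqref{eq:remainder} continues $Z(C,\xi;s)$ holomorphically to the half-plane $d\Re(s)+K+1>g$. As $K$ is arbitrary, the first assertion follows.

If $K\ge dk+g$, this half-plane contains $s=-k$, and $R_KP^k=0$ because $\deg P^k=dk$. This proves the formula for such $K$, and Lemma~\ref{lem:euler}(b) extends it to all $K\ge dk$.
\end{proof}

\subsection{The explicit formula}

Define $F(C,\xi;T)\in\C[[T]]$ by the formal change of variable $1+T=\exp(t)$ in
\begin{equation}\label{eq:defF}
F(C,\xi;T) := \sum_{k\ge0}Z(C,\xi;-k)\frac{t^k}{k!}.
\end{equation}
The operator $\Delta := (1+T)\frac{d}{dT}$ equals $\frac{d}{dt}$. So $F$ is the unique power series with $\Delta^kF(C,\xi;T)_{|T=0}=Z(C,\xi;-k)$ for all $k\in\N$. Put $A(C,\xi) := \xi(\beta)/\prod_i(1-\xi(\lambda_i))$.

\begin{theorem}[Roblot]\label{th:main}
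Let $N\ge1$ and $K\ge(N-1)d$. Then, modulo $T^N$,
\begin{equation}\label{eq:main}
F(C,\xi;T)\equiv A(C,\xi)\sum_{n_1,\dots,n_g=0}^{K}(1+T)^{\Nm(\beta+n\cdot\lambda)}\prod_{i=1}^gB_{n_i,K}(\xi(\lambda_i)).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:euler}(a) the right-hand side is
\[
\xi(\beta)\,\Sigma_K\bigl(\exp(tP)\bigr)=\sum_{k\ge0}\xi(\beta)\,\Sigma_K(P^k)\frac{t^k}{k!}.
\]
For $k<N$ we have $dk\le K$, so by Proposition~\ref{prop:values} this series agrees with \eqref{eq:defF} modulo $t^N$. Finally, $t^N$ and $T^N$ generate the same ideal.
\end{proof}

\subsection{Comparison with the operator \texorpdfstring{$\Omega$}{Omega}}\label{subsec:omega}

The theorem in \cite[\S4.1]{roblot} is the case $K=(N-1)d$ of \eqref{eq:main}, with $F$ introduced by another recipe. For $\alpha\in E$ write $(1+\uT)^\alpha := \prod_j(1+T_j)^{\alpha^{(j)}}$, and set
\[
G := \frac{\xi(\beta)(1+\uT)^\beta}{\prod_i\bigl(1-\xi(\lambda_i)(1+\uT)^{\lambda_i}\bigr)}\in\C[[T_1,\dots,T_d]].
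\]
Let $\Omega:\C[[T_1,\dots,T_d]]\to\C[[T]]$ be the linear map, continuous for the adic topologies, such that
\begin{equation}\label{eq:omega}
\Omega\bigl((1+T_1)^{x_1}\cdots(1+T_d)^{x_d}\bigr)=(1+T)^{x_1\cdots x_d}
\end{equation}
for all $x\in\N^d$. There is at most one such map, since these products span the polynomials. Roblot's series is $\Omega(G)$.

\begin{proposition}\label{prop:omega}
The series $\Omega(G)$ satisfies the congruences \eqref{eq:main}. Hence $\Omega(G)=F(C,\xi;T)$.
\end{proposition}

\begin{proof}
Put $1+T_j=\exp(t_j)$ and $1+T=\exp(t)$. The map
\[
\sum_{m\in\N^d}b_m\frac{t_1^{m_1}\cdots t_d^{m_d}}{m_1!\cdots m_d!}\longmapsto\sum_{k\ge0}b_{(k,\dots,k)}\frac{t^k}{k!}
\]
is linear and continuous, and satisfies \eqref{eq:omega} for all $x\in\C^d$. It is therefore $\Omega$. Visibly, it sends series of order greater than $(N-1)d$ to multiples of $T^N$.

On the function $f(n) := (1+\uT)^{\beta+n\cdot\lambda}$, the shift $S_i$ acts as multiplication by $Y_i := (1+\uT)^{\lambda_i}$. Substituting $Y_i$ for $S_i$ in \eqref{eq:key} and multiplying by $G$ gives
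\[
G=\xi(\beta)\Sigma_K(f)+R_K(Y)\,G.
\]
The last term has order greater than $K$, so $\Omega(G)\equiv\xi(\beta)\Sigma_K((1+T)^P)$ modulo $T^N$.
\end{proof}

This argument uses only \eqref{eq:key} and Lemma~\ref{lem:euler}(a), so the formal statement about $\Omega(G)$ requires no analysis.

\section{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}

Let $p\ne c$ be a prime. Put $q := p$ if $p$ is odd and $q := 4$ if $p=2$. Fix an embedding of $\bar\Q$ into $\C_p$, normalize the valuation by $v_p(p)=1$, and let $\cO$ be the ring generated over $\Z_p$ by the $c$-th roots of unity. Each $1-z_i$ divides $c$ and is thus a unit of $\cO$. Hence all coefficients in \eqref{eq:sigma} and in Lemma~\ref{lem:euler}(a) lie in $\cO$.

From now on we assume that
\begin{equation}\label{eq:hyp}
\beta\equiv1\quad\text{and}\quad\lambda_1\equiv\dots\equiv\lambda_g\equiv0\pmod{q\Z_E}.
\end{equation}
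This holds for the cones that arise from $L$-functions; see Subsection~\ref{subsec:L}. It implies that $P(x)=P_1(qx)$ for some $P_1\in\Z[x_1,\dots,x_g]$ with $P_1(0)\equiv1\pmod q$. In particular $P(n)\in1+q\Z$, so $P(n)^{-s}$ is defined and continuous for $s\in\Z_p$.

\subsection{\texorpdfstring{$p$-adic cone zeta functions}{p-adic cone zeta functions}}

\begin{theorem}\label{th:values}
There is a unique continuous function $\mathcal Z_p(C,\xi;\cdot):\Z_p\to\cO$ that takes the value $Z(C,\xi;-k)$ at $-k$ for every $k\in\N$. For all $s\in\Z_p$ and $K\in\N$ we have, modulo $q^{K+1}$,
\[
\mathcal Z_p(C,\xi;s)\equiv A(C,\xi)\sum_{n_1,\dots,n_g=0}^{K}\Nm(\beta+n\cdot\lambda)^{-s}\prod_{i=1}^gB_{n_i,K}(\xi(\lambda_i)).
\]
\end{theorem}

\begin{proof}
The right-hand side is $\xi(\beta)\Sigma_K(P^{-s})$, a continuous function of $s$. Let $k\in\N$. In $P(x)^k=P_1(qx)^k$, the coefficient of a monomial of degree $r$ is divisible by $q^r$. As $\nabla^m$ kills the monomials of degree less than $|m|$, the integer $(\nabla^mP^k)(0)$ is divisible by $q^{|m|}$. By \eqref{eq:sigma}, the congruence
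\begin{equation}\label{eq:cauchy}
\Sigma_{K'}(P^{-s})\equiv\Sigma_K(P^{-s})\pmod{q^{K+1}}\qquad(K'\ge K)
\end{equation}
therefore holds for $s\in-\N$. Since $-\N$ is dense in $\Z_p$, it holds for all $s\in\Z_p$. The functions $\xi(\beta)\Sigma_K(P^{-s})$ thus converge uniformly to a continuous function that satisfies the stated congruence. Its values on $-\N$ are given by Proposition~\ref{prop:values}, and uniqueness follows from density.
\end{proof}

\begin{remark}
This is the function that Roblot defines by an integral. Indeed, Theorem~\ref{th:main} shows that $F(C,\xi;T)\in\cO[[T]]$, so its coefficients are the integrals $\int\binom{x}{r}\,d\mu$ for an $\cO$-valued measure $\mu$ on $\Z_p$. It also shows that $\int\phi\,d\mu=\xi(\beta)\Sigma_K(\phi\circ P)$ for polynomials $\phi$ of degree at most $K/d$. Polynomials are dense and the weights are integral, so $\int\phi\,d\mu=\lim_K\xi(\beta)\Sigma_K(\phi\circ P)$ for every continuous $\phi$. It remains to take for $\phi$ any continuous function equal to $x^{-s}$ on $1+q\Z_p$.
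\end{remark}

\subsection{Iwasawa power series}

Let $e\ge v_p(q)$ be an integer such that $P(n)\in1+p^e\Z_p$ for all $n\in\N^g$. One may always take $e=v_p(q)$. One may also take, as Roblot does, the largest $e$ with $E(\zeta_{p^e})=E(\zeta_q)$, where $\zeta_r$ is a primitive $r$-th root of unity. Indeed, the Artin symbol of $(\beta+n\cdot\lambda)$ raises $\zeta_{p^e}$ to the power $P(n)$, and it is trivial on this field because it fixes $\zeta_q$.

Let $u$ be a topological generator of $1+p^e\Z_p$. For $x$ in this group, define $\mathcal L_u(x)\in\Z_p$ by $x=u^{\mathcal L_u(x)}$.

\begin{theorem}\label{th:iwasawa}
There is a unique $\mathfrak I_p(C,\xi;X)\in\cO[[X]]$ such that $\mathfrak I_p(C,\xi;u^s-1)=\mathcal Z_p(C,\xi;1-s)$ for all $s\in\Z_p$. If $M,L\ge1$ and $K\ge2(M+eL)$, it is congruent modulo $(p^M,X^L)$ to
\[
I_K(X) := A(C,\xi)\sum_{n_1,\dots,n_g=0}^{K}\frac{(1+X)^{\mathcal L_u(\Nm(\beta+n\cdot\lambda))}}{\Nm(\beta+n\cdot\lambda)}\prod_{i=1}^gB_{n_i,K}(\xi(\lambda_i)).
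\]
\end{theorem}

\begin{proof}
We have $I_K\in\cO[[X]]$ and $I_K(u^s-1)=\xi(\beta)\Sigma_K(P^{s-1})$. For $K'\ge K$, write $I_{K'}-I_K=\sum_\ell h_\ell X^\ell$. As $u^s-1$ runs through $p^e\Z_p$, the congruence \eqref{eq:cauchy} shows that $\sum_\ell h_\ell p^{e\ell}y^\ell\in q^{K+1}\cO$ for all $y\in\Z_p$. The terms with $\ell>K$ lie in $q^{K+1}\cO$, so the polynomial
\[
H(y) := \sum_{\ell\le K}h_\ell p^{e\ell}y^\ell
\]
also takes its values there. By Newton's formula $H(y)=\sum_{j\le K}(\nabla^jH)(0)\binom{y}{j}$, the coefficients of $K!\,H$ lie in $q^{K+1}\cO$. Since $v_p(K!)\le K/(p-1)$ and $v_p(q)-1/(p-1)\ge1/2$, we obtain
\[
v_p(h_\ell)\ge K/2-e\ell\qquad(0\le\ell\le K).
\]
Hence the $I_K$ converge coefficientwise to a series in $\cO[[X]]$ that satisfies the stated congruence. The coefficients being integral, the values at $u^s-1$ converge to the value of this series, which is therefore $\mathcal Z_p(C,\xi;1-s)$. Uniqueness holds because a non-zero element of $\cO[[X]]$ has no zero in a small punctured disc around $0$.
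\end{proof}

\subsection{\texorpdfstring{Construction of $p$-adic $L$-functions}{Construction of p-adic L-functions}}\label{subsec:L}

For completeness we recall how the cones are assembled, following \cite{cn}. Let $\mathfrak m$ be a modulus that contains all real places and whose finite part $\mathfrak f$ is divisible by $q$. Let $\chi$ be a character of the ray class group modulo $\mathfrak m$, and let $\mathfrak a_1,\dots,\mathfrak a_h$ be integral ideals representing its classes.

We use Shintani's decomposition theorem \cite{shintani} in the form of \cite[Lemma~1]{cn}: the totally positive elements of $\mathfrak a_i$ congruent to $1$ modulo $\mathfrak f$ have, under the action of the totally positive units congruent to $1$ modulo $\mathfrak f$, a set of representatives that is a finite disjoint union of cones $C_{ij}$ with generators in $\mathfrak a_i\mathfrak f$. These cones satisfy \eqref{eq:hyp}. Choose $\mathfrak c$ of degree $1$, prime to $\mathfrak f$, to the $\mathfrak a_i$ and to all generators.

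The ideals $\alpha\mathfrak a_i^{-1}$ with $\alpha\in C_{ij}$ run once through the integral ideals prime to $\mathfrak f$. Moreover, $\sum_{\xi\ne1}\xi(\alpha)$ is $c-1$ if $\mathfrak c$ divides $\alpha\mathfrak a_i^{-1}$, and $-1$ otherwise. Therefore the Hecke $L$-function satisfies
\[
\bigl(\chi(\mathfrak c)c^{1-s}-1\bigr)L_{\mathfrak m}(\chi;s)=\sum_{i,j}\sum_{\xi\ne1}\bar\chi(\mathfrak a_i)\Nm(\mathfrak a_i)^sZ(C_{ij},\xi;s).
\]
For $x\in\Z_p^\times$ write $x=\omega(x)\langle x\rangle$, with $\omega(x)$ a root of unity and $\langle x\rangle\in1+q\Z_p$. The equation
\[
\bigl(\chi(\mathfrak c)\langle c\rangle^{1-s}-1\bigr)L_{p,\mathfrak m}(\chi;s)=\sum_{i,j}\sum_{\xi\ne1}\bar\chi(\mathfrak a_i)\,\omega(\Nm(\mathfrak a_i))\langle\Nm(\mathfrak a_i)\rangle^s\mathcal Z_p(C_{ij},\xi;s)
\]
defines a continuous function on $\Z_p\smallsetminus\{1\}$, and on $\Z_p$ if $\chi(\mathfrak c)\ne1$. By Theorem~\ref{th:values}, it agrees with $L_{\mathfrak m}(\chi;s)$ at $s=-k$ whenever $k\in\N$ and $\varphi(q)$ divides $k+1$. This is the $p$-adic $L$-function of $\chi$.

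\section{Computational consequences}

The formulas of \cite[\S5.3]{roblot} for values and for Iwasawa power series are the sums over $\xi\ne1$, written there as traces, of those in Theorems~\ref{th:values} and~\ref{th:iwasawa}. The summed weights are rational by Galois theory, so the resulting congruences hold over $\Z_p$. The truncation points compare as follows.
\[
\begin{array}{l|c|c}
 & K \text{ in \cite{roblot}} & \text{sufficient } K\\ \hline
\text{value modulo } p^M & (pM+1)d & M-1\\
\text{Iwasawa series modulo } (p^M,X^L) & (p^e(pM+L)-1)d & 2(M+eL)
\end{array}
\]
In each row Roblot's value is at least ours; for the second row, use $p^{e+1}\ge4$ and $p^e\ge2e$. Our theorems hold for every larger $K$, so they contain both of his formulas. Each sum has $(K+1)^g$ terms, and his algorithms can be run with the smaller $K$ without any other change.

\end{document}
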